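\documentclass[reqno,oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbf R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Z}{\mathbf Z}
\newcommand{\F}{\mathbf F}
\newcommand{\PP}{\mathbf P}
\newcommand{\kk}{\mathbf k}
\newcommand{\OO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\Cinf}{\mathcal C_\infty}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title[Dynamical degrees of affine surfaces]{On the first dynamical degree of endomorphisms of affine surfaces: a short proof}
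\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Favre and Jonsson proved in \cite{FJ07} that the first dynamical degree of a dominant polynomial map of the complex plane is an algebraic integer of degree at most two. Abboud \cite{Abb23} extended this to all normal affine surfaces in characteristic zero. We give a short proof of Abboud's theorem, which treats all affine surfaces at once and works over every field. It rests on resolution of singularities for surfaces, the Hodge index theorem and three textbook facts on valuations. The same argument gives Abboud's theorem on the existence and uniqueness of a nef eigenvaluation.

\subsection{Dynamical degrees}
A \emph{surface} is an integral separated scheme of dimension two and of finite type over a field $\kk$. Let $f$ be a dominant endomorphism of a surface with function field $K$. Choose a regular projective model of $K$ and a big and nef divisor $H$ on it. The dynamical degrees of $f$ are
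\[
\lambda_1(f)=\lim_{n\to\infty}\big((f^n)^*H\cdot H\big)^{1/n},\qquad \lambda_2(f)=[K:f^*K].
\]
The limit exists and is independent of the choices, see \cite{Dan20} and, for an arbitrary ground field, \cite{AX26}.

\subsection{Affine surfaces and Perron numbers}
As in \cite{Abb23}, we use the term \emph{Perron number} in the weak sense: it is a real algebraic integer $\alpha\geq1$ with no Galois conjugate of modulus $>\alpha$.

\begin{bigthm}\label{ThmA}
Let $f$ be a dominant endomorphism of an affine surface $X_0$ over any field $\kk$. Then $\lambda_1(f)$ is a Perron number of degree at most $2$.
\end{bigthm}

For $X_0$ normal and $\kk$ of characteristic zero, this is the main theorem of \cite{Abb23}. In positive characteristic, the proof given there requires that $f$ be separable or that the quasi-Albanese variety of $X_0$ be trivial. We need neither condition.

\subsection{The eigenvaluation}
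Nef valuations are defined in \cite{Abb23}, and we recall the definition in \S\ref{SecB}.

\begin{bigthm}[Abboud]\label{ThmB}
Let $X_0$ be a normal affine surface over an algebraically closed field $\kk$, with $\kk[X_0]^\times=\kk^\times$ and $\Pic^0(Y)=0$ for every completion $Y$. If $f$ is a dominant endomorphism with $\lambda_1(f)^2>\lambda_2(f)$, then up to a positive factor there is exactly one nef valuation $v_*$ centered at infinity such that $f_*v_*=\lambda_1(f)v_*$.
\end{bigthm}

The local normal forms of \cite{Abb23} and their applications to automorphisms are not treated here.

\subsection{Discussion of the proof and of earlier work}
The proof in \cite{Abb23} has two branches. If the quasi-Albanese variety is nontrivial, it uses the classification of open surfaces by logarithmic Kodaira dimension. Otherwise it obtains an eigenvaluation from the spectral theorem of Boucksom, Favre and Jonsson \cite{BFJ08} on the Picard--Manin space. It then shows, in the valuative tree and type by type, that this valuation is attracting, and reads $\lambda_1$ on a local normal form. Building on Dang and Favre \cite{DF21}, Abboud and Xie \cite{AX26} proved in characteristic zero that $\lambda_1$ is an algebraic number of bounded degree for smooth affine varieties of any dimension, provided $\lambda_1^2>\lambda_2$. They also use spectral theory and the quasi-Albanese map, and their statement does not include integrality.

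Our proof uses no spectral theorem, tree, normal form, quasi-Albanese map or classification. One may assume $\lambda_1^2>\lambda_2$, and there are four steps.
\begin{enumerate}
\item By the Hodge index theorem, the ratio $\big((f^n)^*D\cdot H\big)/\big((f^n)^*H\cdot H\big)$ has a limit $L(D)$ for every divisor $D$.
\item On divisors at infinity, $L$ is a finite sum of valuations in a unique way. So these are eigenvaluations of an iterate $f^m$.
\item The number $\lambda_1^m$ acts on their value groups, and it is a Perron number of degree at most $2$.
\item A uniqueness property of $L$ forces $\lambda_1\in\Q(\lambda_1^m)$.
\end{enumerate}

Several ideas are borrowed. The statement of step (1) is a weak form of the theorem of \cite{BFJ08}, which we prove directly. Hu \cite{Hu26} has another approach to such asymptotics, through the Ptolemy inequality. The convergence of $\lambda_1^{-n}f^n_*\ord_E$ to an eigenvaluation is used in \cite{FJ11,DF21,Abb23}, and we follow \cite{Abb23} in viewing valuations as linear forms on divisors at infinity. The action on the value group appears in Jonsson's notes \cite[Lemma 8.7]{Jon15}, and with Abhyankar's inequality in \cite{DF21}. For local endomorphisms, Shibata \cite{Shi26} combines it with the divisibility argument that ends our Lemma~\ref{LemInteger}, starting from an attracting end of the valuative tree. To our knowledge, the new points are steps (2) and (4), which remove the quasi-Albanese dichotomy, and the use of the residue field in Lemma~\ref{LemInteger}, which removes the tree.

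\subsection*{Plan of the paper}
Part~\ref{Part1} fixes the notation and proves three short lemmas on divisors and valuations. In Part~\ref{Part2}, steps (1) and (2) are carried out in \S\ref{SecPeriodic} and steps (3) and (4) in \S\ref{SecA}, which ends the proof of Theorem~\ref{ThmA}. Theorem~\ref{ThmB} is deduced in \S\ref{SecB}, and \S\ref{SecEx} contains examples.

\part{Divisors and valuations}\label{Part1}

Throughout, $X_0$ is an affine surface with function field $K$, the elements $x_1,\dots,x_N$ generate the algebra $\kk[X_0]$, and $f$ is a dominant endomorphism. We write $\lambda_i=\lambda_i(f)$. The letter $C$ denotes positive constants.

\section{Divisors at infinity}

We describe the space of divisors on which $f$ acts, and the seminorm that the Hodge index theorem puts on it.

\subsection{Models}
Let $\overline{X_0}\subset\PP^N$ be the closure of $X_0$, and fix a projective resolution of singularities $X\to\overline{X_0}$ (see \cite{Lip78}). Let $H$ be the pull-back to $X$ of the hyperplane at infinity. It is effective, nef and big. We call its components $E_1,\dots,E_r$.

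A \emph{model} is a regular projective surface with a birational morphism to $X$. Any two models are dominated by a third. We identify a divisor with its pull-backs to higher models, and set
\[
\cC=\varinjlim_Y\Div(Y)_\R,\qquad \Cinf=\{D\in\cC:\ -CH\leq D\leq CH\text{ for some }C\}.
\]
Elements of $\Cinf$ are the \emph{divisors at infinity}. A divisor is \emph{integral} if its coefficients are integers. The intersection form is defined on $\cC$.

For each model $Y$, the map $f$ lifts to a morphism $Y'\to Y$ of degree $\lambda_2$ from some model $Y'$. This defines an operator $f^*$ on $\cC$. It preserves integral, effective and principal divisors, and
\begin{equation}\label{EqPull}
(f^n)^*=(f^*)^n,\qquad f^*D\cdot f^*D'=\lambda_2\,D\cdot D'.
\end{equation}

\subsection{Bounded linear forms}

\begin{thm}[Hodge index theorem, {\cite[V.1.9]{Har77}}]\label{ThmHodge}
Let $B,R\in\cC$ with $B^2>0$ and $B\cdot R=0$. Then $R^2\leq0$, with equality only if $R$ is numerically trivial.
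\end{thm}

If $\kk$ is not algebraically closed, one pulls back from a model $Y$ to a resolution of a reduced component of $Y_{\overline\kk}$. This multiplies all intersection numbers by one positive constant.

Thus $\|R\|=\sqrt{-R^2}$ is a seminorm on $H^\perp\subset\cC$. A linear form $\ell$ on $\cC$ or on $\Cinf$ is \emph{bounded} if $|\ell(R)|\leq C\|R\|$ for all $R\in H^\perp$ in its domain.

\begin{lemma}\label{LemBounded}
The following linear forms are bounded:
\begin{enumerate}
\item the form $D\mapsto B\cdot D$, for any $B\in\cC$;
\item any form $\ell$ such that $\ell(H)=1$ and $D^2\leq0$ for all $D\in\ker\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), project $B$ to $H^\perp$ and apply the Cauchy--Schwarz inequality. For (2), if $R\in H^\perp$ then $0\geq(R-\ell(R)H)^2=\ell(R)^2H^2-\|R\|^2$.
\end{proof}

Let $\cN\subset\bigoplus_i\R E_i$ be the kernel of the matrix $(E_i\cdot E_j)$. It is spanned by integral divisors. By Theorem~\ref{ThmHodge}, it is also the kernel of the seminorm on $H^\perp\cap\bigoplus_i\R E_i$. In particular, bounded forms vanish on $\cN$. Here is a partial converse.

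\begin{lemma}\label{LemDominated}
Let $L$ and $\ell$ be linear forms on $\Cinf$ with $|\ell(D)|\leq CL(D)$ for all effective $D$. If $L$ is bounded and $\ell$ vanishes on $\cN$, then $\ell$ is bounded.
\end{lemma}

\begin{proof}
Let $R\in\Cinf\cap H^\perp$ be defined on a model $\pi:Y\to X$. Write $R=R_0+R_1$ with $R_0=\pi^*\pi_*R$ and $R_1$ exceptional. Both lie in $\Cinf\cap H^\perp$, and $\|R\|^2=\|R_0\|^2+\|R_1\|^2$. Since $R_0$ belongs to the finite-dimensional space $\bigoplus_i\R E_i$ and $\ell(\cN)=0$, we have $|\ell(R_0)|\leq C\|R_0\|$.

Write $R_1=R^+-R^-$ with $R^\pm$ effective and without common component. They are exceptional, hence orthogonal to $H$, and $R^+\cdot R^-\geq0$. Therefore
\[
|\ell(R_1)|\leq CL(R^++R^-)\leq C'\|R^++R^-\|\leq C'\|R^+-R^-\|.\qedhere
\]
\end{proof}

The last inequality is the familiar one saying that taking absolute values does not increase a Dirichlet energy.

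\section{Valuations as linear forms}\label{SecVal}

We recall how a valuation is evaluated on a divisor, and show that a sum of valuations is determined by its values on $\Cinf$.

\subsection{Valuations}
Let $\cV$ be the set of valuations $v:K^\times\to\R$ that vanish on $\kk^\times$, including $v=0$. We put $v(0)=+\infty$ and $f_*v=v\circ f^*$. The set $\cV$ is closed in $\R^{K^\times}$ for the product topology. Two valuations are \emph{equivalent} if they differ by a positive factor.

\begin{thm}[{\cite[Ch.~VI, \S7, \S8.1 and \S10.3]{Bou}}]\label{ThmVal}
The following hold.
\begin{enumerate}
\item \textup{(Approximation.)} If $w_1,\dots,w_s\in\cV$ are nonzero and pairwise inequivalent, some $g\in K^\times$ satisfies $w_1(g)>0$ and $w_j(g)<0$ for $j\geq2$.
\item \textup{(Ramification.)} If $v\in\cV$ and $K/K'$ is a finite extension, then $v(K'^\times)$ has index at most $[K:K']$ in $v(K^\times)$.
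\item \textup{(Abhyankar.)} Let $v\in\cV$ have value group $\Gamma$ and residue field $\kappa$. Then
\[
\dim_\Q(\Gamma\otimes\Q)+\operatorname{trdeg}(\kappa/\kk)\leq2,
\]
and $\Gamma$ is finitely generated if equality holds.
\end{enumerate}
\end{thm}

\subsection{Evaluation on divisors}
For $v\in\cV$ and an integral divisor $D$ on a model $Y$, let $v(D)$ be the value of $v$ on a local equation of $D$ at the center of $v$ in $Y$. This extends to a linear form on $\cC$ which is nonnegative on effective divisors, and
\[
v(f^*D)=(f_*v)(D).
\]
If the sheaf $\OO_Y(D)\subset K$ is generated by global sections $g_1,\dots,g_t$, then $v(D)=-\min_i v(g_i)$. Such divisors span $\cC$, so $v\mapsto v(D)$ is continuous for every $D\in\cC$. We also get
\begin{equation}\label{EqH}
v(H)=\max\big(0,-v(x_1),\dots,-v(x_N)\big).
\end{equation}
The functions $f^*x_i$ are polynomials in $x_1,\dots,x_N$. So \eqref{EqH}, applied to the orders of vanishing along prime divisors, gives $f^*H\leq CH$. Hence \emph{$f^*$ preserves $\Cinf$}.

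We say that $v$ is \emph{centered at infinity} if $v(H)>0$. The other valuations vanish on $\Cinf$.

Given integral divisors $D,D'$, the fractional ideal $\OO(-D)+\OO(-D')$ becomes invertible on some model, where we write it $\OO(-D\wedge D')$. Then $v(D\wedge D')=\min(v(D),v(D'))$ for all $v$. We set $D\vee D'=D+D'-D\wedge D'$.

\begin{lemma}\label{LemIndep}
Pairwise inequivalent valuations $w_1,\dots,w_s$ centered at infinity define linearly independent forms on $\Cinf$.
\end{lemma}

\begin{proof}
Take $g$ as in Theorem~\ref{ThmVal}(1) and let $D=H\wedge(\dv(g)\vee0)$. Then $0\leq D\leq H$, $w_1(D)>0$, and $w_j(D)=0$ for $j\geq2$. The same can be done for every index.
\end{proof}

To \emph{reduce} a finite sum of valuations, delete the terms that are not centered at infinity and add up the equivalent ones. This does not change the linear form on $\Cinf$. By Lemma~\ref{LemIndep}, two sums that define the same form on $\Cinf$ have the same reduction.

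\part{Eigenvaluations and the dynamical degree}\label{Part2}

Put $d_n=(f^n)^*H\cdot H\geq0$. Theorem~\ref{ThmHodge} and \eqref{EqPull} give $d_n^2\geq\lambda_2^n(H^2)^2$, so $d_n>0$ and $\lambda_1^2\geq\lambda_2$. If $\lambda_1^2=\lambda_2$, then $\lambda_1$ is the square root of a positive integer and Theorem~\ref{ThmA} holds. \emph{From now on we assume $\lambda_1^2>\lambda_2$.}

\section{Existence of periodic valuations}\label{SecPeriodic}

We construct an eigenform of $f^*$ and split it into valuations.

\subsection{The eigenform}

\begin{prop}\label{PropL}
There are a constant $c>0$ and a linear form $L$ on $\cC$ such that:
\begin{enumerate}
\item $L(D)=\lim_n(c\lambda_1^n)^{-1}(f^n)^*D\cdot H$ for all $D$, with $L(H)=1$ and $L\circ f^*=\lambda_1L$;
\item $D^2\leq0$ whenever $L(D)=0$, so that $L$ is bounded;
\item if $\ell$ is a bounded form on $\Cinf$ and $\ell\circ(f^m)^*=\lambda_1^m\ell$ for some $m\geq1$, then $\ell=\ell(H)L$ on $\Cinf$.
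\end{enumerate}
\end{prop}

\begin{proof}
Fix $D\in\cC$ and set
\[
t_n=\frac{(f^n)^*D\cdot H}{d_n},\qquad R_n=(f^n)^*(D-t_nH)\in H^\perp .
\]
The sequence $(t_n)$ is bounded. Indeed, by linearity we may check this for integral $D$. As $H$ is big, $CH\pm D$ are then linearly equivalent to effective divisors for some integer $C$, and as $H$ is nef, $|t_n|\leq C$. Hence \eqref{EqPull} gives
\begin{equation}\label{EqRn}
\|R_n\|^2=-\lambda_2^n(D-t_nH)^2=O(\lambda_2^n).
\end{equation}
By \eqref{EqPull} again and Lemma~\ref{LemBounded}(1),
\[
\lambda_2d_n(t_n-t_{n+1})=f^*H\cdot R_{n+1}=O(\lambda_2^{n/2}).
\]
Since $d_n^{1/n}\to\lambda_1>\sqrt{\lambda_2}$, the sequence $(t_n)$ converges exponentially fast. Let $L(D)$ be its limit.

For $D=f^*H$ we have $t_n=d_{n+1}/d_n$, whose limit can only be $\lambda_1$. The convergence being exponential, the product $\prod_n d_{n+1}/(\lambda_1d_n)$ has a positive limit. So $d_n\sim c\lambda_1^n$ with $c>0$, and (1) follows.

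By \eqref{EqRn} we have $(D-t_nH)^2\leq0$. Letting $n\to\infty$ and using Lemma~\ref{LemBounded}(2), we get (2). For (3), take $D\in\Cinf$ and $n$ divisible by $m$. Then
\[
\ell(D)-t_n\ell(H)=\lambda_1^{-n}\ell(R_n)=O(\lambda_1^{-n}\lambda_2^{n/2})\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{Decomposition into valuations}
For $1\leq i\leq r$, consider the valuations
\[
u_i=(H\cdot E_i)\ord_{E_i},\qquad u_{i,n}=(c\lambda_1^n)^{-1}f^n_*u_i .
\]
Note that $u_i$ takes integer values.

\begin{prop}\label{PropW}
There are pairwise inequivalent valuations $w_1,\dots,w_s$ centered at infinity, with $s\geq1$, such that:
\begin{enumerate}
\item $L=w_1+\dots+w_s$ on $\Cinf$;
\item $\lambda_1^{-1}f_*$ permutes $w_1,\dots,w_s$;
\item each sequence $(u_{i,n})_n$ is relatively compact in $\cV$, and any of its cluster points that is centered at infinity is equivalent to some $w_j$. For at least one $i$, such a cluster point exists.
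\end{enumerate}
\end{prop}

\begin{proof}
By the projection formula, $\sum_iu_i(D)=D\cdot H$ for $D\in\Cinf$. Since $H$ is nef, we also have $\sum_iu_i(D)\leq D\cdot H$ for effective $D\in\cC$. Let $g\in K^\times$, and let $D$ be the sum of its divisors of zeros and of poles on $X$. Then
\[
|u_{i,n}(g)|\leq u_{i,n}(D)\leq(c\lambda_1^n)^{-1}(f^n)^*D\cdot H=O(1).
\]
By Tychonoff's theorem, the sequence $(u_{1,n},\dots,u_{r,n})_n$ is relatively compact in $\cV^r$. By Proposition~\ref{PropL}(1), every cluster point $(v_1,\dots,v_r)$ satisfies $\sum_iv_i=L$ on $\Cinf$. All these sums therefore have the same reduction $w_1+\dots+w_s$, and $s\geq1$ because $L(H)=1$. This proves (1). It also proves (3), since by compactness a cluster point of one coordinate extends to a cluster point in $\cV^r$.

Finally, $L=\lambda_1^{-1}L\circ f^*=\sum_j\lambda_1^{-1}f_*w_j$ on $\Cinf$. This sum has $s$ terms and reduces to $w_1+\dots+w_s$. So no term is deleted, no two are merged, and (2) follows.
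\end{proof}

\section{The general case: proof of Theorem \ref{ThmA}}\label{SecA}

Let $m$ be the order of the permutation in Proposition~\ref{PropW}(2), and put
\[
\mu=\lambda_1^m,\qquad \F=\Q(\mu),\qquad\Gamma_j=w_j(K^\times).
\]
Thus $f^m_*w_j=\mu w_j$ for all $j$. We first study $\mu$ and then return to $\lambda_1$.

\subsection{The value groups}

\begin{lemma}\label{LemGroup}
Either $\mu$ is rational, or it is an algebraic integer of degree $2$ whose conjugate $\mu'$ satisfies $|\mu'|<\mu$. In both cases, each $\Gamma_j$ is contained in $\F\gamma_j$ for some real number $\gamma_j\neq0$.
\end{lemma}

\begin{proof}
The group $\mu\Gamma_j$ is the value group of $w_j$ on the subfield $(f^m)^*K$. By Theorem~\ref{ThmVal}(2), it is a subgroup of $\Gamma_j$ of index at most $\lambda_2^m<\mu^2$.

If $\dim_\Q\Q\Gamma_j=1$, then $\mu\in\Q$. Otherwise $\Gamma_j\simeq\Z^2$ by Theorem~\ref{ThmVal}(3). Multiplication by $\mu$ is then given by an integer matrix $M$ that has $\mu$ as an eigenvalue, and $|\det M|<\mu^2$. If $\mu$ were rational, $M$ would be scalar with determinant $\mu^2$. So $\mu$ is an algebraic integer of degree $2$, and $|\mu\mu'|=|\det M|<\mu^2$.

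In both cases $\Q\Gamma_j$ is an $\F$-vector space whose dimension over $\Q$ is $[\F:\Q]$. It is therefore an $\F$-line.
\end{proof}

\subsection{Integrality}

\begin{lemma}\label{LemInteger}
If $\mu$ is rational, then it is an integer.
\end{lemma}

\begin{proof}
Since $\mu\Gamma_j\subset\Gamma_j$, this is clear if some $\Gamma_j$ is finitely generated. By Theorem~\ref{ThmVal}(3), we may thus assume that the residue field of every $w_j$ is algebraic over $\kk$.

By Proposition~\ref{PropW}(3) and \eqref{EqH}, there are an index $i$, a function $g\in\{x_1,\dots,x_N\}$ and $\varepsilon>0$ such that
\[
S=\{n\geq0:\ u_{i,n}(g)\leq-\varepsilon\}
\]
is infinite. Write $\mu=a/b$ with $a,b$ coprime positive integers, and let $h=((f^m)^*g)^b/g^a$. Then $w_j(h)=0$ for all $j$, so $h$ has a nonzero residue at each $w_j$. Let $P\in\kk[T]$ be the product of the minimal polynomials of these residues. We have $P(0)\neq0$ and $w_j(P(h))>0$ for all $j$.

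We claim that $u_{i,n}(P(h))>0$ for all large $n\in S$. If not, $(u_{i,n})_n$ has a cluster point $v$ with $v(g)\leq-\varepsilon$ and $v(P(h))\leq0$. By the first inequality $v$ is centered at infinity, hence equivalent to some $w_j$. This contradicts the second inequality.

A valuation $v\in\cV$ with $v(P(h))>0$ satisfies $v(h)=0$, because $P(0)\neq0$. So for all large $n\in S$,
\[
0=u_{i,n}(h)=b\mu\,u_{i,n+m}(g)-a\,u_{i,n}(g).
\]
This says that $u_{i,n+m}(g)=u_{i,n}(g)$, and in particular $n+m\in S$. Fix such an $n$. By induction, $u_{i,n+km}(g)=u_{i,n}(g)\neq0$ for all $k\geq0$, that is,
\[
u_i\big((f^{n+km})^*g\big)=\mu^k\,u_i\big((f^n)^*g\big).
\]
The left side is an integer. So every power of $b$ divides the nonzero integer $u_i((f^n)^*g)$, and $b=1$.
\end{proof}

\subsection{From the iterate to the map}

\begin{lemma}\label{LemDescent}
We have $\lambda_1\in\F$.
\end{lemma}

\begin{proof}
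Choose an $\F$-linear map $\pr:\R\to\F$ with $\pr(1)=1$. Define an $\R$-linear form on $\Cinf$ by
\[
\ell=\sum_j\frac{\pr(\gamma_j)}{\gamma_j}\,w_j .
\]
If $D\in\Cinf$ is integral, then $w_j(D)\in\F\gamma_j$ for all $j$, and therefore $\ell(D)=\pr(L(D))$. In particular $\ell(H)=1$. Moreover $\ell$ vanishes on $\cN$, because $L$ does and $\cN$ is spanned by integral divisors.

On effective divisors we have $|\ell|\leq C\sum_jw_j=CL$. So $\ell$ is bounded by Lemma~\ref{LemDominated}. Since $\ell\circ(f^m)^*=\mu\ell$, Proposition~\ref{PropL}(3) gives $\ell=L$. Hence
\[
\lambda_1=L(f^*H)=\ell(f^*H)=\pr(\lambda_1)\in\F.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
By Lemmas~\ref{LemGroup} and \ref{LemInteger}, $\lambda_1^m$ is an algebraic integer, hence so is $\lambda_1$. By Lemma~\ref{LemDescent}, $\Q(\lambda_1)=\F$, which has degree at most $2$. If the degree is $2$, the conjugate $\lambda_1'$ satisfies $|\lambda_1'|^m=|\mu'|<\lambda_1^m$.
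\end{proof}

\section{\texorpdfstring{The case $\kk[X_0]^\times=\kk^\times$ and $\Pic^0=0$}{The case of trivial units and Picard variety}}\label{SecB}

We now assume the hypotheses of Theorem~\ref{ThmB}, and show that $L$ is a single nef valuation.

\subsection{Nef valuations}
We use the definitions of \cite{Abb23}. A \emph{completion} is a projective surface $Y$ that contains $X_0$ as a dense open subset and is smooth along $Y\setminus X_0$. Let $\Div_\infty(Y)$ be the space of real divisors supported on $Y\setminus X_0$. We take for $X$ a resolution of a completion that dominates $\overline{X_0}$. Every model arises from $X$ by blowing up points, and the blow-ups above $X_0$ do not affect divisors at infinity. So $\Cinf$ is the union of the spaces $\Div_\infty(Y)$.

The intersection form on $\Div_\infty(Y)$ is nondegenerate. Indeed, an integral divisor $D$ in its kernel satisfies $D\cdot H=D^2=0$, so it is numerically trivial. A positive multiple of a numerically trivial divisor is algebraically trivial \cite[\S9.6]{Kle05}, hence principal as $\Pic^0(Y)=0$. This multiple is the divisor of a unit of $\kk[X_0]$, so $D=0$. In particular $\cN=0$.

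For $v$ centered at infinity, there is thus a unique $Z_{v,Y}\in\Div_\infty(Y)$ such that $Z_{v,Y}\cdot D=v(D)$ for all $D\in\Div_\infty(Y)$. The valuation $v$ is \emph{nef} if $Z_{v,Y}$ is nef for every $Y$.

In \cite{Abb23}, a valuation of $\kk[X_0]$ may take the value $+\infty$ on a nonzero prime ideal $\mathfrak p$, and we allow this in the uniqueness statement. Such a valuation still has a center on each completion. Local equations of divisors at infinity at this center are units at $\mathfrak p$, so the linear form on $\Cinf$ is defined as in \S\ref{SecVal} and obeys the same formulas.

\subsection{Proof of Theorem \ref{ThmB}}
\begin{proof}[Existence]
We have $0\leq w_1\leq L$ on effective divisors at infinity, and $\cN=0$. By Lemma~\ref{LemDominated} and Proposition~\ref{PropL}(3), $w_1=w_1(H)L$ on $\Cinf$. Lemma~\ref{LemIndep} now forces $s=1$. So $v_*=w_1$ equals $L$ on $\Cinf$ and satisfies $f_*v_*=\lambda_1v_*$.
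\end{proof}

\begin{proof}[Nefness]
Let $Y$ be a completion and $\Delta\subset Y$ an irreducible curve. If $\Delta$ is at infinity, then $Z_{v_*,Y}\cdot\Delta=v_*(\Delta)\geq0$. Otherwise, let $B\in\Div_\infty(Y)$ be the rational divisor such that $B\cdot E=\Delta\cdot E$ for each component $E$ of $Y\setminus X_0$. Then $Z_{v_*,Y}\cdot\Delta=v_*(B)$, and $B\cdot D\geq0$ for all effective $D\in\Cinf$.

Suppose that $v_*(B)<0$. Choose a rational $\varepsilon>0$ such that $D=B+\varepsilon H$ still satisfies $v_*(D)<0$. Clearing denominators, we can define $D^\pm=(\pm D)\vee0$. These are effective divisors at infinity without common component, and $D=D^+-D^-$. So
\[
(D^+)^2\geq D^+\cdot D\geq\varepsilon\,D^+\cdot H\geq\varepsilon\,D\cdot H\geq\varepsilon^2H^2>0 .
\]
But $L(D^+)=\max(v_*(D),0)=0$, which contradicts Proposition~\ref{PropL}(2).
\end{proof}

\begin{proof}[Uniqueness]
Let $v$ be a nef valuation with $f_*v=\lambda_1v$, normalised by $v(H)=1$. Let $D\in\Cinf$ with $v(D)=0$, and let $Y$ be a completion on which $D$ and $H$ are defined. The divisor $Z=Z_{v,Y}$ satisfies $Z^2\geq0$, $Z\cdot D=0$ and $Z\cdot H=1$. So $D^2\leq0$ by Theorem~\ref{ThmHodge}. By Lemma~\ref{LemBounded}(2) and Proposition~\ref{PropL}(3), $v=v_*$ on $\Cinf$.

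For nonzero $g\in\kk[X_0]$ and $n\geq1$, the divisor $\dv(g)\wedge nH$ lies in $\Cinf$. Evaluating on it gives $\min(v(g),n)=\min(v_*(g),n)$ for all $n$. Hence $v=v_*$.
\end{proof}

\section{Examples}\label{SecEx}

These examples show why Lemmas~\ref{LemInteger} and \ref{LemDescent} are needed.

\begin{ex}
The H\'enon map $f(x,y)=(y,x+y^2)$ of the plane has $\lambda_1=2$ and $\lambda_2=1$. The value group $\Gamma$ of its eigenvaluation satisfies $2\Gamma=\Gamma$, so it is not finitely generated.
\end{ex}

\begin{ex}
On $\mathbb G_m^2$, let $f(x,y)=(y,x/y)$. Then $\lambda_1$ is the golden ratio $\varphi$ and $\lambda_2=1$. The monomial valuation with weights $(\alpha,\beta)$ is sent by $f_*$ to the one with weights $(\beta,\alpha-\beta)$. Here $s=m=2$: up to scaling, $w_1$ and $w_2$ have weights $\pm(1,-\varphi)$, and they are exchanged.
\end{ex}

\begin{ex}
In characteristic $p>0$, let $X_0=(\PP^1\setminus\{0,1,\infty\})\times\mathbf A^1$ and $f(x,y)=(1/(1-x^p),y)$. This map is inseparable, with $\lambda_1=\lambda_2=p$. Here $s=m=3$: up to scaling, the $w_j$ are the orders of vanishing along $x=0$, $x=1$ and $x=\infty$.
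\end{ex}

\end{document}
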